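\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathbf U}
\newcommand{\N}{\mathbf N}
\newcommand{\B}{\mathbf B}
\newcommand{\bH}{\mathbf H}
\newcommand{\T}{\mathbf T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\bs}{\bar\sigma}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\nch}{\widetilde{\operatorname{ch}}\,}
\newcommand{\nq}{\widetilde{\chi}_q}
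\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title[Category $\cO$ for parabolic quantum affine algebras]{Category $\cO$ for parabolic quantum affine algebras:\\ a Kazhdan--Lusztig character formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parabolic quantum affine algebras were introduced by Bostanci and Kus, who classified their finite-dimensional irreducible representations under a restriction on the parabolic and proposed the study of their category $\cO$. We determine the irreducible objects of category $\cO$ and their $q$-characters, for every proper parabolic subalgebra of every untwisted quantum affine algebra. Each $q$-character is a product of three factors: the $q$-character of a Hernandez--Jimbo module for the Borel subalgebra, a partial Weyl denominator, and the character of an irreducible highest weight module for a quantum group of finite type. The roots of this quantum group are those roots of the Levi factor which are orthogonal to the degree of the highest $\ell$-weight, and its highest weight is given by a closed formula. Thus the Kazhdan--Lusztig polynomials of Borel--de Siebenthal subsystems appear in category $\cO$. All irreducible objects are constructed by semi-infinite induction. As applications we obtain the classification of finite-dimensional irreducible representations in the generality expected by Bostanci and Kus, and we prove a conjecture of K.~Wang on characters in the Weyl group twists of the Borel category $\cO$.
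\end{abstract}

\maketitle

\section{Introduction}

The finite-dimensional irreducible representations of a quantum affine algebra are parametrized by Drinfeld polynomials \cite{CP95}, and their main invariant is the $q$-character of Frenkel and Reshetikhin \cite{FR}. Hernandez and Jimbo \cite{HJ} found that the Borel subalgebra has a much larger theory. Its category $\cO$ contains an irreducible object $L(\Psi)$ for every tuple $\Psi=(\Psi_i(u))$ of rational functions which are regular and non-zero at the origin. These modules are the source of Baxter's relations in quantum integrable models \cite{FH}. Their $q$-characters have been analysed by Negu\c{t} \cite{N1,N2} and by Hernandez and Negu\c{t} \cite{HN}. Let the coweight $\mu$ record the degrees of the $\Psi_i$. Then $\chi_q(L(\Psi))$ is the $q$-character of an irreducible module for a shifted quantum affine algebra \cite{FT,H}, multiplied by a factor $\chi^\mu$ whose form had been predicted in \cite{MY,W}.

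Between the Borel subalgebra and the whole algebra lie the parabolic quantum affine algebras $\U^J$ of Bostanci and Kus \cite{BK}, indexed by proper subsets $J$ of the affine Dynkin diagram. Their classical limits are equivariant map algebras \cite{NSS}, and their Levi factors include the Borel--de Siebenthal subalgebras studied in \cite{CKO}. The finite-dimensional irreducible $\U^J$-modules are classified in \cite{BK} outside type $G_2$, provided that a certain root $\gamma_0$ is repetition-free. That paper leaves two problems open: to remove these hypotheses, and to develop the further representation theory of $\U^J$, starting with category $\cO$.

We solve the first problem as a special case of the second. The irreducible objects $L^J(\Psi)$ of category $\cO$ are again indexed by rational tuples, but their structure now depends arithmetically on $\Psi$. Write
\[
\Psi_i(0)\Psi_i(u)\sim c_i\,u^{\langle\alpha_i,\mu\rangle}\qquad (u\to\infty).
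\]
Let $\Phi_J$ be the root system of the Levi factor, viewed inside the finite root system $\mathring R$. Let $\lie m$ be the reductive Lie algebra with root system $\Phi=\{\alpha\in\Phi_J:\langle\alpha,\mu\rangle=0\}$. Our main result, Theorem~\ref{main}, is the following identity of normalized $q$-characters:
\begin{equation}\label{intro}
\nq\big(L^J(\Psi)\big)=\nq\big(L(\Psi)\big)\cdot\nch L_{\lie m}(\Lambda)\cdot\prod_{\alpha\in\Phi_J^+\setminus\Phi}\frac1{1-e^{-\alpha}} .
\end{equation}
Here $L_{\lie m}(\Lambda)$ is the irreducible $U_q(\lie m)$-module of highest weight $\Lambda$, where
\[
\Lambda(K_i)^2=c_i\,q^{(\omega,\alpha_i)},\qquad
\omega=\sum_{\alpha\in\mathring R^+}\max(0,\langle\alpha,\mu\rangle)\,\alpha+\sum_{\alpha\in\Phi_J^+\setminus\Phi}\alpha .
\]
There is no restriction on the type, on $J$, or on $\Psi$. Together with \cite{HN}, the formula expresses every irreducible $q$-character through shifted quantum affine algebras and the ordinary category $\cO$ of $U_q(\lie m)$. It shows that the modules induced from the Borel subalgebra have finite length, with the multiplicities of Verma modules for $U_q(\lie m)$ (Corollary~\ref{standard}). The case $\mu=0$ contains the finite-dimensional classification (Corollary~\ref{findim}). We prove the formula for the algebras $\U^p$ attached to all points $p$ of the affine apartment. For generic $p$ it gives Wang's conjecture \cite{W} that the irreducible characters in the twisted categories $\cO^w$ are Weyl translates of those in $\cO$ (Corollary~\ref{wang}).

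The main difficulty is that $\mu$ need not be dominant. Hence $\lie m$ need not be generated by simple roots of $\Phi_J^+$, and ordinary parabolic induction is not available. We first reduce \eqref{intro} to the rank of a bilinear form attached to the monomial $cu^\mu$. A degeneration splits this form into three factors, one of which is a Shapovalov form for $\lie m$, and this gives a lower bound. The matching upper bound comes from an explicit module, obtained from a tensor product by inducing in some root directions and coinducing in the others.

Several ingredients go back to earlier work. The separation of the constant part of a $q$-character and the slope conditions on the Drinfeld coproduct are due to Negu\c{t} \cite{N1,N2}. Proposition~\ref{rank} is a version of his computation of $\chi^\mu$; we include a short proof because we need it for two arbitrary alcoves. He also attaches algebras to points of the apartment \cite{N3}, but these contain only one half of the Levi factor. Multiplying currents by polynomials is the idea behind the shift homomorphisms of \cite{FT}. The localizations in Section~\ref{sec7} are Arkhipov's twisting functors \cite{Ar,An}, which Chaffe and Topley \cite{CT} used to treat non-standard Levi subalgebras for truncated current algebras.

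\textit{Organization of the paper:} Section~\ref{sec2} fixes notation and recalls the Drinfeld pairing. Section~\ref{sec3} introduces the algebras $\U^p$, and Section~\ref{sec4} computes the pairing between their halves. In Section~\ref{sec5} we classify the irreducible objects of category $\cO$ and reduce their characters to a rank. The lower bound is proved in Section~\ref{sec6}, and the modules which attain it are constructed in Section~\ref{sec7}. Section~\ref{sec8} contains the main theorem and its applications.

\section{Preliminaries}\label{sec2}

\subsection{}
We work over an algebraic closure $\K$ of $\mathbb C(q)$. As an abstract field it is isomorphic to $\mathbb C$, so results proved over $\mathbb C$ for $q$ not a root of unity apply. Let $\mathring{\lie g}$ be a simple Lie algebra with nodes $\mathring I=\{1,\dots,n\}$, roots $\mathring R\supset\mathring R^+$, highest root $\theta$, root lattice $\mathring Q\supset \mathring Q^+$, coweight lattice $\mathring P^\vee$ and Weyl group $\mathring W$. Put $I=\mathring I\cup\{0\}$, $Q=\mathring Q\oplus\Z\delta$ and $\alpha_0=\delta-\theta$. The invariant form is normalized so that short roots have square length $2$, and we set $q_\beta=q^{(\beta,\beta)/2}$ and $q_i=q_{\alpha_i}$. Both this form and the pairing $\langle\beta,\mu\rangle$ with coweights depend only on $\beta\in Q$ modulo $\delta$.

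Let $\mathsf T=(\K^\times)^n$. For $t\in\mathsf T$ and $\beta\equiv\sum_{i\in\mathring I} a_i\alpha_i$ modulo $\delta$, write $t^\beta=\prod t_i^{a_i}$ and $q^\beta=(q^{(\beta,\alpha_i)})_i\in\mathsf T$. Characters are formal sums of symbols $[t]$, and $e^\beta=[q^\beta]$. Inequalities between characters are meant coefficientwise. For $\mu\in\mathring P^\vee$ put
\[
\chi^\mu=\prod_{\alpha\in\mathring R^+}(1-e^{-\alpha})^{-\max(0,\langle\alpha,\mu\rangle)},\qquad
\omega_\mu=\sum_{\alpha\in\mathring R^+}\max(0,\langle\alpha,\mu\rangle)\,\alpha .
\]

\subsection{}
Let $\U$ be the quantum affine algebra with generators $E_i,F_i,K_i^{\pm1}$ $(i\in I)$, taken with $K_\delta=1$. We follow the conventions of \cite{B94,BK}. For $J\subsetneq I$, the parabolic quantum affine algebra $\U^J$ is the Hopf subalgebra generated by all $E_i,K_i^{\pm1}$ and by the $F_j$ with $j\in J$. It is the algebra through which the type 1 modules of \cite[Section 8]{BK} factor. The Borel subalgebra is $\U^\emptyset$.

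The algebra $\U$ is $Q$-graded. The image of the degree $\deg X$ in $\mathring Q$ is called the weight of $X$, and we write $K_X=K_{\deg X}$. The Drinfeld generators are $x^\pm_{i,r}$, of degree $\pm\alpha_i+r\delta$, and $h_{i,s}$, of degree $s\delta$. As usual,
\[
x_i^\pm(u)=\sum_{r\in\Z}x_{i,r}^\pm u^r,\qquad
\phi_i^\pm(u)=\sum_{r\ge0}\phi^\pm_{i,\pm r}u^{\pm r}=K_i^{\pm1}\exp\Big(\pm(q_i-q_i^{-1})\sum_{s>0}h_{i,\pm s}u^{\pm s}\Big).
\]
Let $\N^\pm$ be generated by the $x^\pm_{i,r}$, let $\cK$ be generated by the $K_i^{\pm1}$, and let $\bH^\pm$ be generated by $\cK$ and the $h_{i,\pm s}$ with $s>0$. Then $\U=\N^-\otimes\bH^-\bH^+\otimes\N^+$. We identify $\mathsf T$ with the set of characters of $\cK$.

We denote by $\T_i$ $(i\in I)$ Lusztig's automorphisms. Let $\Omega$ be the anti-automorphism which exchanges $E_i$ and $F_i$ and inverts $K_i$ and $q$. It commutes with the $\T_i$ and sends $x^\pm_{i,r}$ to $x^\mp_{i,-r}$. For $\mu\in\mathring P^\vee$, let $\tau_\mu$ be the automorphism which fixes $\bH^\pm$ and sends $x_{i,r}^\pm$ to $x^\pm_{i,r\mp\langle\alpha_i,\mu\rangle}$. Up to a sign on each weight space, it is the action of the lattice element $\mu$ of the extended affine braid group \cite{B94}.

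\subsection{}
The algebras $\U^{\ge}=\N^+\bH^+$ and $\U^\le=\N^-\bH^-$ carry Drinfeld's topological coproduct, for which the $\phi_i^\pm(u)$ are group-like and
\[
\Delta x_i^+(u)=x_i^+(u)\otimes1+\phi_i^+(u)\otimes x_i^+(u),\qquad
\Delta x_i^-(u)=1\otimes x_i^-(u)+x_i^-(u)\otimes\phi_i^-(u).
\]
We write $\Delta a=a_1\otimes a_2$, with summation understood. The following facts can be found in \cite{NT} and \cite[Section 2]{N2}. There is a pairing $\sigma:\U^\ge\times\U^\le\to\K$ which vanishes unless the degrees are opposite. It is non-degenerate, also on $\N^+\times\N^-$, and $\sigma(K_\alpha,K_\beta)=q^{-(\alpha,\beta)}$. Together with its convolution inverse $\bs$ it satisfies
\begin{gather}
\sigma(a,bb')=\sigma(a_1,b)\,\sigma(a_2,b'),\qquad \sigma(aa',b)=\sigma(a,b_2)\,\sigma(a',b_1),\label{s1}\\
\bs(a,bb')=\bs(a_2,b)\,\bs(a_1,b'),\qquad \bs(aa',b)=\bs(a,b_1)\,\bs(a',b_2),\label{s2}\\
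ab=\sigma(a_1,b_1)\,b_2a_2\,\bs(a_3,b_3).\label{double}
\end{gather}
In particular,
\begin{equation}\label{dropK}
\sigma(aK_\beta,F)=\sigma(a,F),\qquad \bs(E,K_\beta b)=\bs(E,b)\qquad(E\in\N^+,\ F\in\N^-).
\end{equation}
The map $\Omega$ reverses $\Delta$, and $\sigma(\Omega b,\Omega a)=\Omega\,\bs(a,b)$, as one checks on generators.

The \emph{rank} of a form between graded subspaces of $\N^+$ and $\N^-$ is the series $\sum_\gamma r_\gamma e^{-\gamma}$, where $r_\gamma$ is its rank between the weight spaces $\gamma$ and $-\gamma$.

\subsection{}\label{forms}
For a tuple $P=(P_i(u))$ of Laurent polynomials, let $\tau_P$ be the endomorphism of $\U^\ge$ which fixes $\bH^+$ and multiplies $x_i^+(u)$ by $P_i(u)$. It commutes with $\Delta$. For $u^\mu=(u^{\langle\alpha_i,\mu\rangle})_i$ it agrees with $\tau_\mu$. By homogeneity, $\sigma(\tau_Pa,b)$ and $\bs(\tau_Pa,b)$ also make sense when $P$ is a Laurent series in $u$ or in $u^{-1}$. For $\Psi^\pm\in\K((u^{\pm1}))^n$ define
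\begin{equation}\label{defB}
B_{\Psi^+,\Psi^-}(E,F)=\sigma(\tau_{\Psi^-}E_1,F_1)\;\bs(\tau_{\Psi^+}E_2,F_2),\qquad E\in\N^+,\ F\in\N^-.
\end{equation}
The sum is finite, because the $\delta$-degrees of the first tensor factors are bounded below. Clearly
\begin{equation}\label{shift}
B_{P\Psi^+,P\Psi^-}(E,F)=B_{\Psi^+,\Psi^-}(\tau_PE,F).
\end{equation}
Suppose that a vector $v$ of a $\U$-module is killed by all $x^+_{i,r}$ and that $\phi_i^\pm(u)v=\Psi_i^\pm(u)v$. If $E$ and $F$ have weights $\gamma$ and $-\gamma$, then \eqref{double} gives
\begin{equation}\label{verma}
EFv=B_{\Psi^+,\Psi^-}(E,F)\,v .
\end{equation}
For constant $\Psi^\pm=t^{\pm1}$, the coefficients of $t^\gamma$ and $t^{-\gamma}$ in this scalar are $\bs(E,F)$ and $\sigma(E,F)$.

We also need the finite-type analogue. Let $\lie m\subset\mathring{\lie g}$ be reductive of maximal rank, with root system $\Phi$. We always use the positive system $\Phi\cap\mathring R^+$; let $\eta_j$ be its simple roots. The quantum group $U_q(\lie m)$ is generated by $\cK$ and elements $e_j,f_j$, and its standard coproduct is
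\begin{equation}\label{std}
e_j\mapsto e_j\otimes1+K_{\eta_j}\otimes e_j,\qquad f_j\mapsto1\otimes f_j+f_j\otimes K_{\eta_j}^{-1}.
\end{equation}
For $\Lambda\in\mathsf T$, let $M_{\lie m}(\Lambda)$ be the Verma module and $L_{\lie m}(\Lambda)$ its irreducible quotient. A tilde on a character means that it has been divided by its highest term.

\begin{lem}
Let $\sigma'$ and $\bs'$ be homogeneous pairings between the Borel halves of $U_q(\lie m)$ which satisfy \eqref{s1} and \eqref{s2} respectively, and which agree with $\sigma$ and $\bs$ on $\cK$. Suppose that $\sigma'(e_j,f_j)\neq0$ and $-\bs'(e_j,f_j)/\sigma'(e_j,f_j)=(\Lambda^{\eta_j})^2$ for all $j$. Then the form $\sigma'(a_1,b_1)\bs'(a_2,b_2)$ between the nilpotent halves has rank $\nch L_{\lie m}(\Lambda)$.
\end{lem}
\begin{proof}
Both pairings are determined by their values on generators. So they arise from the standard pairing and its inverse by rescaling the $e_j$. By the finite-type versions of \eqref{shift} and \eqref{verma}, the form is the Shapovalov form of $M_{\lie m}(\Lambda)$ up to a non-zero scalar on each weight space.
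\end{proof}

\section{Parabolic subalgebras and alcoves}\label{sec3}

\subsection{}
We regard $\gamma+r\delta\in Q$ as the affine function $p\mapsto\langle\gamma,p\rangle+r$ on the apartment $\mathbb A=\mathring P^\vee\otimes\mathbb R$. For homogeneous $X$ put $\deg_pX=(\deg X)(p)$. Every wall is the zero set of a unique element of $\mathsf R=\mathring R^++\Z\delta$. A step of a gallery is \emph{increasing} if it leads to the positive side of this element. Among the alcoves whose closure contains $p$ there is a lowest and a highest one, and each of the others lies on an increasing gallery between these two. We put
\[
\mathsf R_p=\{\eta\in\mathsf R:\eta(p)=0\},\qquad\Phi_p=\{\alpha\in\mathring R:\langle\alpha,p\rangle\in\Z\},\qquad \Phi_p^+=\Phi_p\cap\mathring R^+,
\]
so that reduction modulo $\delta$ identifies $\mathsf R_p$ with $\Phi_p^+$.

Join the fundamental alcove $A^\circ$ to an alcove $A$ by a gallery of type $(i_1,\dots,i_k)$. Set $\T_A=\T_{i_1}^{\pm1}\cdots\T_{i_k}^{\pm1}$, where the exponent is $+1$ exactly at the increasing steps. By the braid relations this is independent of the gallery \cite{R,G}. If $p\in\bar A$ and $J$ is the set of types of the panels of $A$ which contain $p$, define
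\[
\U^p=\T_A(\U^J).
\]
This does not depend on $A$, since $\T_j$ preserves $\U^J$ for $j\in J$. For $p$ in an alcove $A$ we also write $\U^A$, and similarly for the other objects below. The algebras $\U^J$ are the $\U^p$ with $p$ in the closure of $A^\circ$; for such $p$ we write $\Phi_J=\Phi_p$. Translations preserve the orientation of walls, so $\tau_\mu\U^p=\U^{p+\mu}$.

The grading $\deg_p$ is non-negative on $\U^p$, and the part of degree zero is the quantum group with root system $\Phi_p$. Its generators are $e_j=\T_A(E_j)$ and $f_j=\T_A(F_j)$, where $A$ is the highest alcove at $p$ and $j\in J$. Let $\B_p^+$ and $\B^-_p$ be the algebras generated by the $e_j$ and by the $f_j$. Then $\Omega\B_p^\pm=\B_p^\mp$.

A \emph{wall point} is a point $z$ which lies on exactly one wall, say that of $\eta\in\mathsf R$. In this case there is a single pair of generators, which we denote by $E(z)$ and $F(z)$. They have degrees $\eta$ and $-\eta$, and $\tau_\mu E(z)=\pm E(z+\mu)$. An increasing gallery crosses each wall at most once. It therefore defines ordered root vectors $E_\eta$ and $F_\eta$, one pair for each wall crossed.

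\subsection{}\label{pbw}
The next statement is the PBW theorem in the language of alcoves. Put $\N_p^\pm=\U^p\cap\N^\pm$.

\begin{prop}
Every finite increasing gallery extends to an increasing gallery which crosses all walls and has the following properties.
\begin{enumerate}
\item The monomials in the $E_\eta$, ordered along the gallery in either direction, form a basis of $\N^+$. Those in the $F_\eta$ form a basis of $\N^-$. The $q$-commutator of two vectors $E_\eta$ is a polynomial in the root vectors strictly between them.
\item If the gallery contains the lowest and the highest alcove at $p$, then the monomials in the $E_\eta$ with $\eta(p)\ge0$ form a basis of $\N_p^+$. Those in the $F_\eta$ with $\eta(p)\le0$ form a basis of $\N^-_p$. Moreover $\U^p=\N_p^-\otimes\bH^+\otimes\N_p^+$.
\item For every alcove $A$, the $h_{i,s}$ with $s>0$ lie in the algebra generated by the $\T_A(E_i)$, $i\in I$.
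\end{enumerate}
\end{prop}
\begin{proof}
For a very dominant $\lambda$ in the coroot lattice, extend the gallery to an increasing one from $A^\circ-\lambda$ to $A^\circ+\lambda$, and continue it periodically. After applying $\tau_\lambda$, it is the gallery of a periodic reduced word for a regular dominant translation, and the root vectors are those of Beck. Part (1) is then the PBW theorem of \cite{B94A}, together with the fact that these vectors lie in $\N^\pm$ \cite[Lemma 5.4]{Da}; see also \cite[Section 6]{BK}. When $p$ lies in an alcove of the gallery, (2) and (3) are the PBW theorem for the shifted word \cite[Section 3]{BN}. For general $p$ we have $\U^p=\B_p^-\otimes\U^A$, where $A$ is the highest alcove at $p$, and the $F_\eta$ with $\eta\in\mathsf R_p$ are PBW generators of $\B_p^-$.
\end{proof}

Thus $\B_p^\pm$ is the part of $\N_p^\pm$ on which $\deg_p$ vanishes. Let $\N^\pm_{>p}$ be spanned by the monomials in the root vectors with $\deg_p>0$. Then $\N^+_{>p}=\N^+_A$ for the lowest alcove $A$ at $p$, and $\N^-_{>p}=\N^-_A$ for the highest one.

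\subsection{}\label{coideal}
These algebras are compatible with the Drinfeld coproduct.

\begin{prop}
We have $\Delta(\N_p^+)\subset\N_p^+\bH^+\,\widehat\otimes\,\N^+$ and $\Delta(\N_p^-)\subset\N_p^-\,\widehat\otimes\,\U^\le$.
\end{prop}
\begin{proof}
By \eqref{s2}, the formula $\partial_aF=F_1\,\bs(a,F_2)$ defines an action of $\U^\ge$ on $\N^-$. Since $\bs$ is non-degenerate, the second inclusion says that this action preserves $\N_p^-$. By \eqref{double}, $\bH^+$ acts by the adjoint action, which preserves $\N_p^-$. Let $F\in\N_p^-$. For large $r$ we have $x_{i,r}^+\in\U^p$, and $\sigma(x^+_{i,r},F_1)=0$ for all first factors $F_1$. So \eqref{double} gives
\[
\sum_{k\ge0}\big(\partial_{x^+_{i,r-k}}F\big)\,\phi^+_{i,k}=[x_{i,r}^+,F]\in\U^p .
\]
The $\phi_{i,k}^+$ are linearly independent. By Proposition~\ref{pbw}(2), $\partial_{x^+_{i,s}}F\in\N_p^-$ for every $s\in\Z$. The first inclusion is proved in the same way, using $E\mapsto E_1\,\bs(E_2,b)$ and the commutators $[E,x^-_{i,r}]$ for large $r$.
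\end{proof}

We record four consequences for constant use.
\begin{enumerate}[(a)]
\item First tensor factors of elements of $\N_p^\pm$ have $\deg_p\ge0$. Let $\Delta_p$ be the sum of the terms whose first factor has $\deg_p=0$. It is multiplicative on $\N_p^\pm$. Moreover $\Delta_pE=K_E\otimes E$ for $E\in\N^+_{>p}$, and $\Delta_pF=1\otimes F$ for $F\in\N^-_{>p}$.
\item Applying $\Omega$, the second factors of elements of $\Omega(\N_p^-)$ lie in $\Omega(\N_p^-)$, and those of elements of $\Omega(\N_p^+)$ lie in $\Omega(\N_p^+)\bH^-$.
\item By (a) and (b), $\Delta_p$ maps $\B_p^\pm\cK$ to its tensor square. Since the $\eta_j$ are simple, it is the standard coproduct \eqref{std}.
\item By \eqref{s2}, the annihilator of $\N_p^-$ under $\bs$ is a right ideal of $\N^+$. It contains every homogeneous element with $\deg_p>0$.
\end{enumerate}

\section{Identities for the Drinfeld pairing}\label{sec4}

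\subsection{}\label{transport}
We first compare the root vectors at different points of one wall. Recall that they specialize at $q=1$ to root vectors of the loop algebra \cite{B94}.

\begin{lem}
Let $y,z$ be wall points on the wall of $\eta\in\mathsf R$. Put $d(y,z)=\frac12\sum(\xi,\eta)$, where the sum runs over the $\xi\in\mathsf R$ with $\xi(y)\xi(z)<0$. There is a sign $\kappa$ such that $E(z)=\kappa E(y)$ at $q=1$, and
\[
\bs\big(E(z),F(y)\big)=\frac{\kappa\,q^{d(y,z)}}{q_\eta-q_\eta^{-1}},\qquad
\sigma\big(E(z),F(y)\big)=-\frac{\kappa\,q^{-d(y,z)}}{q_\eta-q_\eta^{-1}} .
\]
\end{lem}
\begin{proof}
The second formula follows from the first by applying $\Omega$. If $y$ and $z$ lie in the same panel, both follow from \eqref{verma} and $[E(y),F(y)]=(K_\eta-K_\eta^{-1})/(q_\eta-q_\eta^{-1})$. Otherwise we may assume that the segment from $y$ to $z$ leaves the panels only through faces of codimension two, and we use induction on their number. Let $p$ be the last such point, and let $z'$ be a wall point on the segment just before $p$.

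The system $\Phi_p$ has rank two. The elements $E(z)$ and $E(z')$ are the root vectors of $\eta$ for the two reduced words of its longest element. Let $*$ be the anti-automorphism of $\B_p^+$ which fixes the generators. It interchanges the root vectors defined by the $\T_j^{-1}$ with those defined by the $\T_j$ \cite[37.2.4]{L}. In rank two, the latter are the root vectors defined by the $\T_j^{-1}$ for the other word, because the alternating product of all but one factor of the longest word sends a generator to a generator. Hence $E(z)^*=E(z')$. If $k$ is the height of $\eta$ in $\Phi_p$, it follows that $E(z)=(-1)^{k-1}E(z')$ at $q=1$.

By \ref{coideal}(a) and (c), on $\B_p^+\times\B_p^-$ we have $\bs(a,b)=\sigma(S^{-1}a,b)$, where $S^{-1}(e_j)=-e_jK_{\eta_j}^{-1}$. Moving the Cartan factors to the right gives
\[
S^{-1}E(z)=(-1)^kq^{(\rho_p,\eta)-(\eta,\eta)/2}E(z)^*K_\eta^{-1},
\]
where $\rho_p$ is the half-sum of $\Phi_p^+$. The exponent equals $d(z',z)$. By \eqref{dropK} and the case of equal points,
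\begin{equation}\label{step}
\bs\big(E(z),F(z')\big)=(-1)^{k-1}q^{d(z',z)}\,\bs\big(E(z'),F(z')\big).
\end{equation}

Now expand $E(z')$ in a PBW basis of $\B_p^+$ for a gallery through $z$, with the $E_\xi$ satisfying $\xi(z)<0$ placed on the left. These $\xi$ are positive at $y$ and at $z'$. The only monomial of degree $\eta$ without such a factor is $E(z)$. By \ref{coideal}(d) there is one scalar $\lambda$ such that $\bs(E(z'),F)=\lambda\,\bs(E(z),F)$ for both $F=F(y)$ and $F=F(z')$. Equation \eqref{step} determines $\lambda$. Since $d(y,z)=d(y,z')+d(z',z)$, the induction is complete.
\end{proof}

\begin{cor}
If $z$ is a wall point on the wall of $\eta$ and $\langle\eta,\mu\rangle=0$, then $d(z,z+\mu)=(\omega_\mu,\eta)$ and
\[
\bs\big(\tau_\mu E(z),F(z)\big)=q^{(\omega_\mu,\eta)}/(q_\eta-q_\eta^{-1}).
\]
\end{cor}
\begin{proof}
We have $2d(z,z+\mu)=\sum_{\alpha>0}|\langle\alpha,\mu\rangle|(\alpha,\eta)$. The sum $\sum_{\alpha>0}\langle\alpha,\mu\rangle(\alpha,\eta)$ is a multiple of $\langle\eta,\mu\rangle$, so it vanishes. This gives the first claim. The sign is $+$ because $\tau_\mu E(z)=\pm E(z+\mu)$ has the same specialization as $E(z)$.
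\end{proof}

\subsection{}\label{rank}
The following is a form of Negu\c{t}'s theorem \cite{N2}.

\begin{prop}
For alcoves $A$ and $A'$, the rank of $\bs$ on $\N^+_{A'}\times\N^-_A$ is $\prod(1-e^{-\eta})^{-1}$. The product runs over the $\eta\in\mathsf R$ which are positive on $A'$ and negative on $A$.
\end{prop}
\begin{proof}
Let $\mathcal R\subset\N^+$ be the annihilator of $\N_A^-$. For $A'=A$ the rank is $1$ by \ref{coideal}(d). We use induction along a minimal gallery from $A$ to $A'$. Suppose that its last step crosses the wall of $\eta$ at $z$. The algebras on the two sides are $\N^+_{>z}$ and
\[
\N_z^+=\K[E(z)]\otimes\N^+_{>z}=\N^+_{>z}\otimes\K[E(z)].
\]
If the step is decreasing, then $\eta$ is positive on $A$. So $E(z)\N^+\subset\mathcal R$, and the rank does not change.

If the step is increasing, then $\eta$ is negative on $A$, and we must show that
\[
\mathcal R\cap\N_z^+=\bigoplus_{k\ge0}(\mathcal R\cap\N^+_{>z})E(z)^k .
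\]
The inclusion $\supset$ holds because $\mathcal R$ is a right ideal. Choose a wall point $y$ on the wall of $\eta$ which is reached from $A$ by an increasing gallery. Then $F(y)\in\N_A^-$, and $\bs(E(z),F(y))\ne0$ by Lemma~\ref{transport}. The operator $DX=\bs(X_1,F(y))X_2$ preserves $\mathcal R$, since $\bs(DX,F)=\bs(X,F\,F(y))$. On $\N_z^+$ only the terms of $\Delta_z$ contribute to $D$. Hence for homogeneous $X\in\N^+_{>z}$ we have $DX=0$, while $D(XE(z)^k)$ is a non-zero multiple of $XE(z)^{k-1}$ for $k\ge1$. If a homogeneous element $\sum_{k\le m}X_kE(z)^k$ lies in $\mathcal R$, then applying $D^m$ gives $X_m\in\mathcal R$. We conclude by induction on $m$.
\end{proof}

\subsection{}\label{factor}
The last identity separates the Levi directions from the others.

\begin{lem}
Let $y,z\in\mathbb A$ satisfy $\mathsf R_y=\mathsf R_z$. For homogeneous elements $a\in\B_z^+$, $E\in\N^+_{>z}$, $F\in\N^-_{>y}$ and $b\in\B_y^-K_\beta$ we have
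\[
\bs(aE,Fb)=q^{(\deg E,\ \deg b+\beta)}\;\bs(a,b)\,\bs(E,F).
\]
\end{lem}
\begin{proof}
By \eqref{s2}, the left side is $\bs(a_2E_2,F)\,\bs(a_1E_1,b)$. Since $\deg_zb=0$, only the terms of $\Delta_z$ contribute. So $E_1\otimes E_2=K_E\otimes E$ and $a_2\in\B_z^+$. Next, $\bs(a_2E,F)=\bs(a_2,F_1)\bs(E,F_2)$ and $\deg_ya_2=0$. This forces $F_1=1$, and hence $a_2=1$. We are left with $\bs(aK_E,b)\,\bs(E,F)$. Finally $\bs(aK_E,b)=\bs(a,b)\,\bs(K_E,K_bK_\beta)$.
\end{proof}

\section{Category $\cO$ and reduction to monomials}\label{sec5}

\subsection{}
Let $\cO^p$ be the category of $\U^p$-modules which are diagonalizable over $\cK$, have finite-dimensional weight spaces, and have their weights in a finite union of sets $t\,q^{-\mathring Q^+}$ with $t\in\mathsf T$. An \emph{$\ell$-weight} is a tuple $\Psi\in(\K[[u]]^\times)^n$, viewed as the character $\phi_i^+(u)\mapsto\Psi_i(u)$ of $\bH^+$. The $q$-character of an object $V$ is $\chi_q(V)=\sum_\Psi\dim V_\Psi\,[\Psi]$, where $V_\Psi$ is the generalized eigenspace of $\bH^+$.

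By Proposition~\ref{pbw}, the module $\U^p\otimes_{\N_p^+\bH^+}\K_\Psi$ has a unique irreducible quotient $L^p(\Psi)$. Every irreducible object of $\cO^p$ has this form, since a maximal weight space contains an eigenvector of $\bH^+$. We write $L^J(\Psi)$ when $\U^p=\U^J$, and $L(\Psi)=L^\emptyset(\Psi)$. By \cite{HJ}, the module $L(\Psi)$ lies in category $\cO$ if and only if $\Psi$ is \emph{rational}, meaning that every $\Psi_i$ is a rational function. For rational $\Psi$ we define $c=c(\Psi)\in\mathsf T$ and $\mu=\mu(\Psi)\in\mathring P^\vee$ by
\begin{equation}\label{cmu}
\Psi_i(0)\Psi_i(u)\sim c_i\,u^{\langle\alpha_i,\mu\rangle}\qquad(u\to\infty).
\end{equation}

Let $t\in\mathsf T$. If we rescale the action of $\cK$ on $L^A(\Psi)$ by $t$ and keep that of the $\T_A(E_i)$, we obtain $L^A(t\Psi)$, by Proposition~\ref{pbw}(3). In particular $\nq(L^A(t\Psi))=\nq(L^A(\Psi))$.

\subsection{}\label{class}
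Let $A$ be the highest alcove at $p$. We call $M^p(\Psi)=\U^p\otimes_{\U^A}L^A(\Psi)$ a \emph{standard module}.

\begin{lem}
The module $L^p(\Psi)$ lies in $\cO^p$ if and only if $\Psi$ is rational. In that case $\nq(L^p(\Psi))=\nq(L(\Psi))\cdot f$ for some $f\in\Z[[e^{-\alpha_1},\dots,e^{-\alpha_n}]]$ with constant term $1$.
\end{lem}
\begin{proof}
Since $\N_p^+=\N_A^+$, the module $M^p(\Psi)=\B_p^-\otimes L^A(\Psi)$ has highest $\ell$-weight $\Psi$. So it maps onto $L^p(\Psi)$. The $\T_A(E_i)$ commute with the $f_j$ up to elements of $\cK$. Hence the filtration by height on $\B_p^-$ induces a $\U^A$-filtration of $M^p(\Psi)$, in which each basis vector of $\B_p^-$ of weight $-\gamma$ contributes one factor $L^A(q^{-\gamma}\Psi)$. Conversely, $L^A(\Psi)$ is a subquotient of $L^p(\Psi)$. Therefore one of these two modules has finite-dimensional weight spaces if and only if the other does. In that case their normalized $q$-characters differ by a factor $f$ as in the statement.

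If $A'$ is the lowest alcove at $p$, then $\N_p^-=\N_{A'}^-$. The same argument, applied to the dual right modules, compares $L^p(\Psi)$ with $L^{A'}(\Psi)$. Taking for $p$ the wall points along a gallery, we can compare any alcove with $A^\circ$.
\end{proof}

\subsection{}\label{reduction}
For $\Psi\in\K((u))^n$, let $B_\Psi$ be the restriction of $B_{\Psi,1}$ to $\N_p^+\times\N_p^-$. By \ref{coideal}(a), only the terms of $\Delta_pE$ and $\Delta_pF$ contribute to $B_\Psi(E,F)$. Multiplication by $u^{-1}$ raises degrees. So for the same reason $B_{\Psi,P}=B_{\Psi,1}$ on $\N_p^+\times\N_p^-$ whenever $P\in(1+u^{-1}\K[u^{-1}])^n$. With \eqref{shift}, this gives
\begin{equation}\label{shift2}
B_{P\Psi}(E,F)=B_\Psi(\tau_PE,F)
\end{equation}
for such $P$. For a homogeneous element $X$ of weight $\pm\gamma$ with $\gamma\in\mathring Q^+$, we write $\mu(X)=\langle\gamma,\mu\rangle$. A non-zero term of $B_{cu^\mu}(E,F)$ satisfies
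\begin{equation}\label{homog}
\deg_pE+\deg_pF=\mu(E_2)=\mu(E)-\mu(E_1).
\end{equation}
Hence $B_{cu^\mu}$ has finite rank in each weight. We denote its rank by $r_p(c,\mu)$.

\begin{prop}
If $\Psi$ is rational, with $c$ and $\mu$ as in \eqref{cmu}, then
\[
\nq\big(L^p(\Psi)\big)=\nq\big(L(\Psi)\big)\cdot r_p(c,\mu)/\chi^\mu .
\]
If $p$ lies in an alcove, then $r_p(c,\mu)=\chi^\mu$.
\end{prop}
\begin{proof}
For $\Theta\in\K((u))^n$, let $Z(\Theta)$ be the quotient of $\N_p^+$ by the left radical of $B_\Theta$. The operators $\ad h_{i,s}$ with $s>0$ preserve $\N_p^\pm$. They are derivations and coderivations, they commute with every $\tau_P$, and they are skew-adjoint for $\sigma$ and $\bs$. So they act on $Z(\Theta)$. Let $Z(\Theta)^0$ be the subspace on which all of them act locally nilpotently.

Put $\Psi^\natural=\Psi(0)\Psi$. By \eqref{shift} and \eqref{verma}, $Z(\Psi^\natural)$ is the graded dual of $L^p(\Psi)$. The subspace $Z(\Psi^\natural)^0$ corresponds to the $\ell$-weights in $\mathsf T\Psi$. So its character is the constant part of $\nq(L^p(\Psi))$, that is, the sum of the terms $[t]$ with $t\in\mathsf T$.

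Consider a product $x^+_{i_1}(u_1)\cdots x^+_{i_k}(u_k)$. The quantum Cartan matrix is invertible, so suitable linear combinations of the $\ad h_{i,s}$ multiply this product by the power sums $\sum_{a:\,i_a=j}u_a^{-s}$. For $P\in(1+u^{-1}\K[u^{-1}])^n$, the map $\tau_P$ multiplies it by $\prod_aP_{i_a}(u_a)$. Hence on each weight space $\tau_P$ is a polynomial in the $\ad h_{i,s}$ with constant term $1$. In particular it preserves $\N_p^+$ and is invertible on $Z(\Theta)^0$. By \eqref{shift2} it induces an isomorphism $Z(P\Theta)\cong\tau_PZ(\Theta)$, and therefore $Z(P\Theta)^0\cong Z(\Theta)^0$.

Since $\Psi$ is rational, $P\Psi^\natural=P'cu^\mu$ for two such tuples $P$ and $P'$. So $Z(\Psi^\natural)^0\cong Z(cu^\mu)^0$. The last space is all of $Z(cu^\mu)$, because \eqref{homog} bounds the degrees in each weight. Thus the constant part of $\nq(L^p(\Psi))$ is $r_p(c,\mu)$.

If $p$ lies in an alcove $A$, then $B_{cu^\mu}(E,F)=\bs(\tau_{cu^\mu}E,F)$. Its rank is that of $\bs$ on $\N^+_{A+\mu}\times\N^-_A$, which is $\chi^\mu$ by Proposition~\ref{rank}. Taking constant parts in Lemma~\ref{class} now gives $f=r_p(c,\mu)/\chi^\mu$.
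\end{proof}

\section{The lower bound}\label{sec6}

\subsection{}\label{data}
Fix $p\in\mathbb A$, $c\in\mathsf T$ and $\mu\in\mathring P^\vee$. Put $p^\pm=p\pm\epsilon\mu$ for a small $\epsilon>0$. Then
\[
\Phi:=\Phi_{p^+}=\Phi_{p^-}=\{\alpha\in\Phi_p:\langle\alpha,\mu\rangle=0\}.
\]
Let $\lie m$ be the corresponding reductive Lie algebra. Choose $\Lambda\in\mathsf T$ with
\begin{equation}\label{Lambda}
\Lambda^2=c\,q^{\omega},\qquad\omega=\omega_\mu+\sum_{\alpha\in\Phi_p^+\setminus\Phi}\alpha ,
\end{equation}
and set
\begin{equation}\label{defG}
G=\nch L_{\lie m}(\Lambda)\cdot\prod_{\alpha\in\Phi_p^+\setminus\Phi}(1-e^{-\alpha})^{-1}.
\end{equation}
This series does not depend on the choice of the square root.

\subsection{}\label{lower}
We bound the rank of $B_{cu^\mu}$ by restricting it to suitable products and then degenerating.

\begin{prop}
We have $r_p(c,\mu)\ge\chi^\mu G$.
\end{prop}
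\begin{proof}
Write $\tau=\tau_{cu^\mu}$, and put
\[
\mathbf C^+=\Omega(\N^-_{>p^+}\cap\B_p^-),\qquad\mathbf C^-=\Omega(\N^+_{>p^-}\cap\B_p^+).
\]
We consider the products $E=a\,b\,E'\in\N_p^+$ and $F=F'b'a'\in\N_p^-$, where the factors run through homogeneous bases as follows:
\[
a\in\B^+_{p^+},\quad b\in\mathbf C^+,\quad E'\in\N^+_{>p^+};\qquad
a'\in\B^-_{p^-},\quad b'\in\mathbf C^-,\quad F'\in\N^-_{>p^-}.
\]
It suffices to bound the rank of the matrix of $B_{cu^\mu}$ on these products.

\textit{Step 1: the degeneration.} Let $X_1\otimes X_2$ be a term of $\Delta_pX$. Applying \ref{coideal}(a)--(c) at the points $p^\pm$ gives the following.
\begin{itemize}
\item For $X=E'$ or $F'$ we have $\mu(X_1)>0$, except for the terms $K_{E'}\otimes E'$ and $1\otimes F'$.
\item For $X=b$ or $b'$ we have $\mu(X_2)<0$, and so $\mu(X_1)>\mu(X)$, except for the terms $b\otimes1$ and $b'\otimes K_{b'}$.
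\item For $X=a$ or $a'$ we have $\mu(X_1)\ge0$, with equality exactly for the terms of the standard coproduct of $U_q(\lie m)$.
\end{itemize}
Since $\Delta_p$ is multiplicative, every non-zero term of $B_{cu^\mu}(E,F)$ satisfies
\[
\mu(E_1)=\mu(F_1)\ge\max(\mu(b),\mu(b')).
\]
Multiply this term by $t^{2\mu(E_1)-\mu(b)-\mu(b')}$, where $t$ is an indeterminate. By \eqref{homog}, this only rescales the rows and the columns of the matrix. The new entries are polynomials in $t$, and the rank can only drop when we put $t=0$. At $t=0$ the entry is
\[
\sigma\big(a_1bK_{E'},\ b'a_1'\big)\;\bs\big(\tau(a_2E'),\ F'K_{b'}a_2'\big),
\]
where now $a_1\otimes a_2$ and $a_1'\otimes a_2'$ denote standard coproducts.

\textit{Step 2: the factorization.} Apply Lemma~\ref{factor} to the second factor, with $z=p^++\mu$ and $y=p^-$. In the first factor drop $K_{E'}$ by \eqref{dropK}, apply $\Omega$, and use the lemma with $z=p^-$ and $y=p^+$. We have $a_1\in\B^+_{p^+}K_{a_2}$ and $a_2'\in\B^-_{p^-}K_{a_1'}$. Hence the two resulting powers of $q$ depend only on the weights of the six factors, and not on the term of the coproducts. Using \eqref{dropK} again, we find that the entry is such a power of $q$ times
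\[
\sigma(b,b')\cdot\bs(\tau E',F')\cdot\big[\sigma(a_1,a_1')\,\bs(\tau a_2,a_2')\big].
\]
Each of the three forms vanishes unless its arguments have opposite weights. So the matrix is block diagonal, and each block is a non-zero multiple of a Kronecker product. Its rank is the product of the three ranks.

\textit{Step 3: the three ranks.} Under $\Omega$, the first form becomes $\bs$ on the parts of $\N^+_{>p^-}$ and $\N^-_{>p^+}$ with $\deg_p=0$. All other components of these algebras have $\deg_p>0$ and pair to zero. By Proposition~\ref{rank}, the rank is $\prod(1-e^{-\alpha})^{-1}$ over the $\alpha\in\Phi_p^+$ with $\langle\alpha,\mu\rangle<0$.

For the second form, Proposition~\ref{rank} counts the $\eta\in\mathsf R$ with $\eta(p^++\mu)>0>\eta(p^-)$. These are the $\eta$ with $\langle\eta,\mu\rangle>0$ and $-\langle\eta,\mu\rangle\le\eta(p)\le0$. So its rank is $\chi^\mu$ times $\prod(1-e^{-\alpha})^{-1}$ over the $\alpha\in\Phi_p^+$ with $\langle\alpha,\mu\rangle>0$.

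For the third form, restrict $\sigma$ and $\bs(\tau\,\cdot\,,\cdot\,)$ to $\B^+_{p^+}\cK\times\B^-_{p^-}\cK$. All degrees which occur vanish at $p^+$ and at $p^-$, and they are fixed by $\tau$. By homogeneity, the restrictions satisfy \eqref{s1} and \eqref{s2} for the standard coproducts. For a simple root $\eta$ of $\Phi$, the generators are $e=E(z^+)$ and $f=F(z^-)$, where $z^\pm$ is a wall point close to $p^\pm$. The walls between $z^-$ and $z^+$ are those of $\mathsf R_p\setminus\mathsf R_{p^+}$, so
\[
2d(z^-,z^+)=\sum_{\alpha\in\Phi_p^+\setminus\Phi}(\alpha,\eta),\qquad d(z^-,z^++\mu)=d(z^-,z^+)+(\omega_\mu,\eta).
\]
Since $\tau_\mu e$ and $e$ agree at $q=1$, Lemma~\ref{transport} gives $\sigma(e,f)\neq0$ and
\[
-\,\bs(\tau e,f)/\sigma(e,f)=c^\eta\,q^{d(z^-,z^++\mu)+d(z^-,z^+)}=c^\eta q^{(\omega,\eta)}=(\Lambda^\eta)^2 .
\]
By Lemma~\ref{forms}, the third rank is $\nch L_{\lie m}(\Lambda)$. The product of the three ranks is $\chi^\mu G$.
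\end{proof}

\section{Extension and semi-infinite induction}\label{sec7}

\subsection{}\label{extension}
We first treat a point at which the whole Levi factor is orthogonal to $\mu$.

\begin{prop}
Let $\Psi$ be rational and let $y\in\mathbb A$. Suppose that $\langle\alpha,\mu\rangle=0$ and $c^\alpha q^{(\omega_\mu,\alpha)}=1$ for all $\alpha\in\Phi_y$. Then $\nq(L^y(\Psi))=\nq(L(\Psi))$.
\end{prop}
\begin{proof}
Let $A$ be the highest alcove at $y$, and let $V\subset L^y(\Psi)$ be the image of $1\otimes L^A(\Psi)\subset M^y(\Psi)$. We have $\nq(V)=\nq(L(\Psi))$ by Proposition~\ref{reduction}, so we must show that $V=L^y(\Psi)$.

Suppose not. Then $f_jV\not\subset V$ for some generator $f_j$ of $\B_y^-$, say of degree $-\eta$. The $\U^A$-module $(V+f_jV)/V$ is a non-zero quotient of $L^A(q^{-\eta}\Psi)$. The coefficients of $r_y(c,\mu)/\chi^\mu$ are the composition multiplicities of $L^y(\Psi)$ over $\U^A$. So the coefficient of $e^{-\eta}$ in $r_y(c,\mu)$ is positive.

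On the other hand, all terms of $\Delta_y$ have $\mu(E_1)=0$. By \eqref{homog}, in the weight of $\eta$ the form $B_{cu^\mu}$ vanishes except on the elements with $\deg_y=0$. These are the multiples of $e_j$ and $f_j$. By Lemma~\ref{transport} and its corollary,
\[
B_{cu^\mu}(e_j,f_j)=\sigma(e_j,f_j)+c^\eta\,\bs(\tau_\mu e_j,f_j)=\frac{c^\eta q^{(\omega_\mu,\eta)}-1}{q_\eta-q_\eta^{-1}}=0 .
\]
This is a contradiction.
\end{proof}

Let $\lie m$ have root system $\Phi_y$. We regard $U_q(\lie m)$-modules as $\U^y$-modules on which the elements with $\deg_y>0$ act by zero. For any alcove $A$ with $y\in\bar A$, the map $\T_A$ transports the Drinfeld--Jimbo coproduct to $\U^y$, so we can form $L^y(\Psi)\otimes L_{\lie m}(\Lambda)$.

The top weight space of this tensor product is one-dimensional, of $\ell$-weight $\Lambda\Psi$. To see this, use Proposition~\ref{pbw}(3). The coproduct of $h_{i,s}$ is $h_{i,s}\otimes1$ plus terms whose second factor lies in the augmentation ideal of the algebra generated by the $\T_A(E_i)$. On the top vector only terms with both factors of weight zero can contribute. The second factor of such a term has $\deg_y>0$, so it acts by zero.

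\subsection{}\label{semi}
We return to the notation of \ref{data} and put $y=p^+$, so that $\U^y\subset\U^p$. Let $\varsigma$ be the sum of the $\alpha\in\Phi_p^+$ with $\langle\alpha,\mu\rangle<0$. The root vectors of these $\alpha$ are missing from $\U^y$, so ordinary induction leaves category $\cO$. We correct this by localization.

Let $A$ be the highest alcove at $y$, and choose an increasing gallery from $A$ to the highest alcove at $p$. Its root vectors $E_{(1)},\dots,E_{(k)}$ have as weights the roots in the sum $\varsigma$. Each $E_{(s)}$ is the image of some $E_j$ under an isomorphism $\U^J\cong\U^p$. By the Serre relations its powers form an Ore set in $\U^p$ (compare \cite{An}). For a $\U^y$-module $N$ define
\[
X_0=\U^p\otimes_{\U^y}N,\qquad X_s=X_{s-1}[E_{(s)}^{-1}]\big/X_{s-1},\qquad\mathcal S(N)=X_k .
\]
The proof below shows that $E_{(s)}$ acts injectively on $X_{s-1}$.

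\begin{prop}
Suppose that $N\in\cO^y$ has a greatest weight, and that its weight space is one-dimensional of $\ell$-weight $\Psi'$. Then $\mathcal S(N)\in\cO^p$ has the same property, with $\ell$-weight $q^{-\varsigma}\Psi'$. Moreover,
\[
\nch\mathcal S(N)=\nch N\cdot\prod_{\alpha\in\Phi_p^+\setminus\Phi}(1-e^{-\alpha})^{-1}.
\]
\end{prop}
\begin{proof}
Let $\mathbf D_s$ be the algebra generated by $E_{(s+1)},\dots,E_{(k)}$. Write $\U^p=\T_A(\U^J)$ and $\U^y=\T_A(\U^{J'})$ with $J'\subset J$. Continue our gallery to a minimal one which crosses exactly the walls of $\mathsf R_p\setminus\mathsf R_y$. Its type is the beginning of a reduced word for the longest element of the Weyl group of $J$, and the remaining inversions of this word are the positive roots of $J'$. Consider the PBW basis for this word of the algebra generated by the $F_j$, $j\in J$, and transport it by $\T_A$. Its first $k$ root vectors become the $E_{(s)}$ up to factors in $\cK$. Hence
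\[
\U^p=\mathbf D_0\otimes Y\otimes\U^y,\qquad \ch Y=\prod_{\alpha\in\Phi_p^+,\ \langle\alpha,\mu\rangle>0}(1-e^{-\alpha})^{-1}.
\]
In particular $X_0=\mathbf D_0\otimes Y\otimes N$ is free over $\mathbf D_0$.

By Proposition~\ref{pbw}(1), $\mathbf D_{s-1}$ is a skew polynomial ring in $E_{(s)}$ over $\mathbf D_s$. Its skew derivation is locally nilpotent: on the alcove reached after $s$ steps, the degree of $E_{(s)}$ is positive and those of the generators of $\mathbf D_s$ are negative. Therefore
\[
\mathbf D_{s-1}[E_{(s)}^{-1}]=\bigoplus_{m\in\Z}\mathbf D_s\,E_{(s)}^m .
\]
By induction on $s$, the module $X_s$ is free over $\mathbf D_s$ on the direct sum of the spaces $E_{(s)}^{-m_s}\cdots E_{(1)}^{-m_1}(Y\otimes N)$ with all $m_i\ge1$. For $s=k$ this gives the character. It also shows that the top weight space is spanned by $E_{(k)}^{-1}\cdots E_{(1)}^{-1}(1\otimes v)$, where $v$ is the top vector of $N$.

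It remains to compute the action of the $h_{i,r}$ with $r>0$ on this vector. Let $\mathbf I$ be the ideal of $\N_p^+$ spanned by the elements with $\deg_p>0$. It contains $[h_{i,r},\N_p^+]$. Call a vector \emph{good} if it is killed by $\mathbf I$ and by all $h_{i,r}-\Psi'(h_{i,r})$. The vector $1\otimes v$ is good, because $\N_p^+=\B_p^+\otimes\N^+_{>p}$ and $\N^+_{>p}\subset\N_y^+$.

Let $w$ be good and let $E=E_{(s)}$. We claim that $E^{-1}w$ is good. For homogeneous $b\in\mathbf I$, the Ore condition gives $E^mb=b'E$ for some $m$ and some $b'\in\U^p$. The algebra $\N_p^+$ is a domain, so the triangular decomposition forces $b'\in\N_p^+$. By degree, $b'\in\mathbf I$. Hence $E^mbE^{-1}w=b'w=0$, and so $bE^{-1}w=0$. For $h=h_{i,r}-\Psi'(h_{i,r})$ we then get $EhE^{-1}w=hw+[E,h]E^{-1}w=0$. This proves the claim. So the top vector of $\mathcal S(N)$ is good, and its $\ell$-weight is $q^{-\varsigma}\Psi'$.
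\end{proof}

\section{Characters of the irreducible representations}\label{sec8}

\subsection{}
We can now prove the main result. For $p$ in the closure of $A^\circ$ it is formula \eqref{intro}.

\begin{thm}\label{main}
Let $p\in\mathbb A$. The irreducible objects of $\cO^p$ are the modules $L^p(\Psi)$ with $\Psi$ rational. Given such a $\Psi$, define $c$ and $\mu$ by \eqref{cmu}. Let $\lie m$ have root system $\Phi=\{\alpha\in\Phi_p:\langle\alpha,\mu\rangle=0\}$, and define $\Lambda$ by \eqref{Lambda}. Then
\[
\nq\big(L^p(\Psi)\big)=\nq\big(L(\Psi)\big)\cdot\nch L_{\lie m}(\Lambda)\cdot\prod_{\alpha\in\Phi_p^+\setminus\Phi}\frac1{1-e^{-\alpha}} .
\]
Moreover, for $y=p+\epsilon\mu$ and $\Psi_0=q^{\varsigma}\Lambda^{-1}\Psi$ we have $\nq(L^y(\Psi_0))=\nq(L(\Psi))$ and
\[
L^p(\Psi)\cong\mathcal S\big(L^y(\Psi_0)\otimes L_{\lie m}(\Lambda)\big).
\]
\end{thm}
\begin{proof}
The classification is Lemma~\ref{class}. The sum of all $\beta\in\Phi_p$ with $\langle\beta,\mu\rangle>0$ is invariant under the Weyl group of $\Phi$, so it is orthogonal to $\Phi$. This sum equals $\sum_{\beta\in\Phi_p^+\setminus\Phi}\beta-2\varsigma$. Since $c(\Psi_0)=q^{2\varsigma-\omega}$, we get $c(\Psi_0)^\alpha q^{(\omega_\mu,\alpha)}=1$ for all $\alpha\in\Phi=\Phi_y$. By Proposition~\ref{extension},
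\[
\nq(L^y(\Psi_0))=\nq(L(\Psi_0))=\nq(L(\Psi)).
\]
Put $X=\mathcal S(L^y(\Psi_0)\otimes L_{\lie m}(\Lambda))$. By Proposition~\ref{semi}, the top vector of $X$ has $\ell$-weight $\Psi$, and $\nch X=\nch L(\Psi)\cdot G$ with $G$ as in \eqref{defG}. So $L^p(\Psi)$ is a subquotient of $X$. Proposition~\ref{reduction} gives
\[
0\ \ge\ \nch L^p(\Psi)-\nch X=\frac{\nch L(\Psi)}{\chi^\mu}\,\big(r_p(c,\mu)-\chi^\mu G\big).
\]
The first factor on the right has constant term $1$. The second has non-negative coefficients by Proposition~\ref{lower}. If it were non-zero, a term of minimal height would give a positive coefficient in the product. Hence $r_p(c,\mu)=\chi^\mu G$ and $X\cong L^p(\Psi)$. The formula for the $q$-character follows from Proposition~\ref{reduction}.
\end{proof}

\begin{rem}
The factor $\nq(L(\Psi))$ is an input of the theorem. By \cite{N2,HN} it equals $\chi^\mu$ times the normalized $q$-character of the irreducible module of highest $\ell$-weight $\Psi$ for the shifted quantum affine algebra. We do not compute the latter here.
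\end{rem}

\subsection{}\label{standard}
The theorem determines the structure of the standard modules. It also decides which Hernandez--Jimbo modules carry an action of $\U^J$.

\begin{cor}
Let $\Psi$ be rational.
\begin{enumerate}
\item The module $M^p(\Psi)$ has finite length. Its composition factors have the form $L^p(q^{-\gamma}\Psi)$ with $\gamma\in\mathring Q^+$, and
\[
[M^p(\Psi):L^p(q^{-\gamma}\Psi)]=[M_{\lie m}(\Lambda):L_{\lie m}(q^{-\gamma}\Lambda)].
\]
\item There is a $t\in\mathsf T$ such that $L(t\Psi)$ extends to a $\U^J$-module if and only if $\mu$ is orthogonal to $\Phi_J$.
\end{enumerate}
\end{cor}
\begin{proof}
We have $\nq(M^p(\Psi))=\nq(L(\Psi))\prod_{\alpha\in\Phi_p^+}(1-e^{-\alpha})^{-1}$. Replacing $\Psi$ by $t\Psi$ does not change $\mu$, and it replaces $\Lambda$ by $t\Lambda$. Part (1) follows by decomposing the character of $M_{\lie m}(\Lambda)$, since irreducible $q$-characters are linearly independent. For (2), an extension of $L(t\Psi)$ must be $L^J(t\Psi)$. So it exists exactly when $G=1$ for $t\Psi$. This forces $\Phi=\Phi_J$. Conversely, if $\Phi=\Phi_J$ we take $t=\Lambda^{-1}$.
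\end{proof}

For integral $\Lambda$, the multiplicities in (1) are those of the classical category $\cO$ of $\lie m$ \cite{AM}. They are therefore values of Kazhdan--Lusztig polynomials \cite{KL} for the Weyl group of $\Phi$.

\begin{example}
Let $\mathring{\lie g}=\lie{sl}_3$, $J=\{1,2\}$ and $\Psi=\big(t_1(1-au),\,t_2(1-bu)^{-1}\big)$ with $a,b\neq0$. Then $\mu=\varpi_1^\vee-\varpi_2^\vee$, and $\Phi=\{\pm\theta\}$ contains no simple root. We have $\omega=2\alpha_1+\alpha_2$ and $c_1c_2=t_1^2t_2^2a/b$. So the standard module is reducible exactly when $q^3c_1c_2=q^{2m}$ for some integer $m\ge0$. In that case
\[
\nq\big(L^J(\Psi)\big)=\nq\big(L(\Psi)\big)\cdot\frac{1+e^{-\theta}+\dots+e^{-m\theta}}{(1-e^{-\alpha_1})(1-e^{-\alpha_2})}.
\]
The exponent $3$ can be checked directly from the Drinfeld relations, which give
\[
B_{cu^\mu}(qE_1E_2-E_2E_1,\ qF_2F_1-F_1F_2)=(q^3c_1c_2-1)/(q-q^{-1}).
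\]
\end{example}

\subsection{}\label{findim}
Let $\boldsymbol\pi=(\pi_i(u))_{i\in\mathring I}$ be a tuple of polynomials with constant term $1$. Let $V(\boldsymbol\pi)$ be the finite-dimensional irreducible $\U$-module with highest $\ell$-weight $\big(q_i^{\deg\pi_i}\pi_i(uq_i^{-1})/\pi_i(uq_i)\big)_i$ \cite{CP95}. By \cite{Bo}, the modules $V(\boldsymbol\pi)$ remain irreducible over $\U^\emptyset$. Up to rescaling the action of $\cK$, they exhaust the finite-dimensional irreducible $\U^\emptyset$-modules. For $\gamma\in\mathring R^+$ with $\gamma^\vee=\sum_ia_i^\vee\alpha_i^\vee$, put $\deg_\gamma\boldsymbol\pi=\sum_ia_i^\vee\deg\pi_i$.

\begin{cor}
Let $\mathring{\lie g}$ and $J\subsetneq I$ be arbitrary, and let $\lie l$ have root system $\Phi_J$. The module $L^J(\Psi)$ is finite-dimensional if and only if the following two conditions hold.
\begin{enumerate}
\item There are $t\in\mathsf T$ and $\boldsymbol\pi$ such that $\Psi_i(u)=t_i\,\pi_i(uq_i^{-1})/\pi_i(uq_i)$ for all $i$.
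\item For each simple root $\gamma$ of $\Phi_J^+$ we have $t^\gamma=\pm q_\gamma^{m}$ with an integer $m\ge\deg_\gamma\boldsymbol\pi$.
\end{enumerate}
In this case $L^J(\Psi)\cong V(\boldsymbol\pi)\otimes L_{\lie l}(\Lambda)$, where $\Lambda_i=t_iq_i^{-\deg\pi_i}$.
\end{cor}
\begin{proof}
If $L^J(\Psi)$ is finite-dimensional, then so is $L(\Psi)$, which gives (1). Assume (1). Then $\mu=0$ and $c_i=t_i^2q_i^{-2\deg\pi_i}$. Hence $\lie m=\lie l$, $\omega=0$, and $\mathcal S$ is the identity. Theorem~\ref{main} gives the tensor product decomposition. Finally $\Lambda^\gamma=t^\gamma q_\gamma^{-\deg_\gamma\boldsymbol\pi}$, so $L_{\lie l}(\Lambda)$ is finite-dimensional exactly when (2) holds.
\end{proof}

The simple roots of $\Phi_J^+$ are the $\alpha_j$ with $j\in J\cap\mathring I$, together with the root $\gamma_0$ of \cite{BK} if $0\in J$. For type 1 modules, condition (2) is the degree bound in the main theorem of \cite[Section 8.3]{BK}. Irreducible highest weight modules remain irreducible under extension of scalars. So that theorem holds over $\mathbb C(q)$ in type $G_2$ as well, and without the assumption that $\gamma_0$ is repetition-free. Bostanci and Kus expected this as a consequence of a conjectural identity for root vectors \cite[Section 8.2]{BK}; our proof neither uses nor establishes that identity.

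\subsection{}\label{wang}
For $w\in\mathring W$, Wang \cite{W} defines the category $\cO^w$ of $\U^\emptyset$-modules in the same way as category $\cO$, but with $\mathring Q^+$ replaced by $w\mathring Q^+$. He classifies its irreducible objects, and conjectures that their ordinary characters arise from those in $\cO$ by the action of the Weyl group.

\begin{cor}
The irreducible objects of $\cO^w$ are in bijection with the rational $\ell$-weights, in such a way that the object attached to $\Psi$ has character $w\big(\ch L(\Psi)\big)$.
\end{cor}
\begin{proof}
Let $A=w^{-1}A^\circ$. The isomorphism $\T_A:\U^\emptyset\to\U^A$ sends $K_\beta$ to $K_{w^{-1}\beta}$. So pulling back along $\T_A$ is an equivalence from $\cO^A$ to $\cO^w$ which acts on weights by $w$. Since $\Phi_A$ is empty, Theorem~\ref{main} gives $\ch L^A(\Psi)=\ch L(\Psi)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} H.~H. Andersen. Twisted Verma modules and their quantized analogues. \emph{Contemp. Math.}, 325:1--10, 2003.

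\bibitem{AM} H.~H. Andersen and V. Mazorchuk. Category $\mathcal O$ for quantum groups. \emph{J. Eur. Math. Soc.}, 17:405--431, 2015.

\bibitem{Ar} S. Arkhipov. Algebraic construction of contragradient quasi-Verma modules in positive characteristic. \emph{Adv. Stud. Pure Math.}, 40:27--68, 2004.

\bibitem{B94} J. Beck. Braid group action and quantum affine algebras. \emph{Comm. Math. Phys.}, 165:555--568, 1994.

\bibitem{B94A} J. Beck. Convex bases of PBW type for quantum affine algebras. \emph{Comm. Math. Phys.}, 165:193--199, 1994.

\bibitem{BN} J. Beck and H. Nakajima. Crystal bases and two-sided cells of quantum affine algebras. \emph{Duke Math. J.}, 123:335--402, 2004.

\bibitem{BK} K. Bostanci and D. Kus. Parabolic quantum affine algebras. arXiv:2505.14624.

\bibitem{Bo} J. Bowman. Irreducible modules for the quantum affine algebra $U_q(\mathfrak g)$ and its Borel subalgebra $U_q(\mathfrak g)^{\ge0}$. \emph{J. Algebra}, 316:231--253, 2007.

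\bibitem{CT} M. Chaffe and L. Topley. Category $\mathcal O$ for truncated current Lie algebras. \emph{Canad. J. Math.}, 76, 2024.

\bibitem{CKO} V. Chari, D. Kus, and M. Odell. Borel--de Siebenthal pairs, global Weyl modules and Stanley--Reisner rings. \emph{Math. Z.}, 290:649--681, 2018.

\bibitem{CP95} V. Chari and A. Pressley. Quantum affine algebras and their representations. \emph{CMS Conf. Proc.}, 16:59--78, 1995.

\bibitem{Da} I. Damiani. From the Drinfeld realization to the Drinfeld--Jimbo presentation of affine quantum algebras: injectivity. \emph{Publ. Res. Inst. Math. Sci.}, 51:131--171, 2015.

\bibitem{FT} M. Finkelberg and A. Tsymbaliuk. Multiplicative slices, relativistic Toda and shifted quantum affine algebras. \emph{Progr. Math.}, 330:133--304, 2019.

\bibitem{FH} E. Frenkel and D. Hernandez. Baxter's relations and spectra of quantum integrable models. \emph{Duke Math. J.}, 164:2407--2460, 2015.

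\bibitem{FR} E. Frenkel and N. Reshetikhin. The $q$-characters of representations of quantum affine algebras and deformations of $\mathcal W$-algebras. \emph{Contemp. Math.}, 248:163--205, 1999.

\bibitem{G} U. G\"ortz. Alcove walks and nearby cycles on affine flag manifolds. \emph{J. Algebraic Combin.}, 26:415--430, 2007.

\bibitem{H} D. Hernandez. Representations of shifted quantum affine algebras. \emph{Int. Math. Res. Not.}, (13):11035--11126, 2023.

\bibitem{HJ} D. Hernandez and M. Jimbo. Asymptotic representations and Drinfeld rational fractions. \emph{Compos. Math.}, 148:1593--1623, 2012.

\bibitem{HN} D. Hernandez and A. Negu\c{t}. Borel and shifted category $\mathcal O$. arXiv:2603.00928.

\bibitem{KL} D. Kazhdan and G. Lusztig. Representations of Coxeter groups and Hecke algebras. \emph{Invent. Math.}, 53:165--184, 1979.

\bibitem{L} G. Lusztig. \emph{Introduction to quantum groups}. Birkh\"auser, Boston, 1993.

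\bibitem{MY} E. Mukhin and C.~A.~S. Young. Affinization of category $\mathcal O$ for quantum groups. \emph{Trans. Amer. Math. Soc.}, 366:4815--4847, 2014.

\bibitem{N1} A. Negu\c{t}. Category $\mathcal O$ for quantum loop algebras. arXiv:2501.00724.

\bibitem{N2} A. Negu\c{t}. Characters of quantum loop algebras. arXiv:2503.17518.

\bibitem{N3} A. Negu\c{t}. A new new coproduct on quantum loop algebras. arXiv:2602.01130.

\bibitem{NT} A. Negu\c{t} and A. Tsymbaliuk. Quantum loop groups and shuffle algebras via Lyndon words. \emph{Adv. Math.}, 439, 2024. arXiv:2102.11269.

\bibitem{NSS} E. Neher, A. Savage, and P. Senesi. Irreducible finite-dimensional representations of equivariant map algebras. \emph{Trans. Amer. Math. Soc.}, 364:2619--2646, 2012.

\bibitem{R} A. Ram. Alcove walks, Hecke algebras, spherical functions, crystals and column strict tableaux. \emph{Pure Appl. Math. Q.}, 2:963--1013, 2006.

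\bibitem{W} K. Wang. Weyl group twists and representations of quantum affine Borel algebras. arXiv:2404.11749.

\end{thebibliography}

\end{document}
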